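\documentclass[10pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title[Actions without differentiable models]{Bernoulli products and differentiable models for infinite-measure preserving $\mathbb{Z}^{k}$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Hochman's theorem that some ergodic infinite-measure preserving $\mathbb{Z}^{2}$-actions are not isomorphic to any action by diffeomorphisms of a compact manifold preserving a Borel measure. One such action is the product of a dense group of translations of the line with a Bernoulli shift. The proof is a single counting estimate, and needs no entropy theory, ergodic theorem, or cutting and stacking.
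\end{abstract}

\maketitle

\section{Introduction}

Let $T=(T^{u})_{u\in\mathbb{Z}^{k}}$ be a measure-preserving action on a $\sigma$-finite Lebesgue space $(\Omega,\mu)$. When $\mu(\Omega)=\infty$ we call it infinite-measure preserving (i.m.p.). A \emph{differentiable model} of $T$ is an isomorphic action by $C^{1}$ diffeomorphisms of a compact manifold, preserving a Borel measure which need not be locally finite. A \emph{Lipschitz model} is defined in the same way, with Lipschitz maps of a compact metric space of finite box dimension. Every differentiable model is a Lipschitz model.

For probability measures, entropy restricts the existence of such models, by the work of Kushnirenko \cite{Ku} for $k=1$ and of Katok and Thouvenot \cite{KT} in higher rank. For ergodic i.m.p.\ $\mathbb{Z}$-actions there is no restriction, since Krengel's generator theorem \cite{Kr} embeds them in a horseshoe. Hochman showed that this is special to rank one.

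\begin{thm}[Hochman \cite{Ho}]\label{thm:main}
There is a free, ergodic, i.m.p.\ $\mathbb{Z}^{2}$-action which has no Lipschitz model, and hence no differentiable model.
\end{thm}

The proof in \cite{Ho} develops a slow entropy invariant for infinite measures, based on the ratio ergodic theorem for $\mathbb{Z}^{k}$. It shows that the invariant obstructs Lipschitz models when it is large and non-uniform, and then builds an example by cutting and stacking followed by a random coloring. This is the proof referred to in the surveys \cite{KKW,Pe}, and we know of no other. Our purpose is to prove the theorem directly.

Write $\sigma$ for the shift $(\sigma^{u}z)_{v}=z_{u+v}$ on $Z=[0,1)^{\mathbb{Z}^{k}}$, and $\lambda$ for the product of Lebesgue measures on $Z$. Given a measure-preserving $\mathbb{Z}^{k}$-action $S$ on a $\sigma$-finite Lebesgue space $(Y,\nu)$, we form
\begin{equation}\label{eq:product}
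(\Omega,\mu)=(Y\times Z,\nu\times\lambda),\qquad T^{u}(y,z)=(S^{u}y,\sigma^{u}z).
\end{equation}
This action is free, because the coordinates of almost every $z$ are distinct.

The mechanism is easiest to see when $k=2$, $Y=\mathbb{Z}$ with counting measure, and $S^{(i,j)}y=y+i$. The map $T^{(0,1)}$ preserves the set $\{0\}\times Z$, which has measure $1$, and acts on it as a Bernoulli shift of infinite entropy. The translates of this set cover $\Omega$, so $T$ is ergodic. But a Lipschitz map of a compact space of finite box dimension has finite entropy for every invariant Borel probability measure (Kushnirenko's bound; see \cite[Sections 2.3--2.4]{KKW}). So $T$ has no Lipschitz model.

If one is willing to quote that classical bound, these few lines already prove Theorem \ref{thm:main}. In this example, however, a single element of the group is responsible for the obstruction. The next theorem, which we prove from first principles, covers the example and also others in which no element is responsible. Let $Q_{n}=\{0,\ldots,n-1\}^{k}$.

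\begin{thm}\label{thm:criterion}
Suppose that there is a set $A\subseteq Y$ with $0<\nu(A)<\infty$ such that the sets $W_{n}=\bigcup_{u\in Q_{n}}S^{-u}A$ satisfy $\nu(W_{n})=O(n^{k-1})$. Then the action \eqref{eq:product} has no Lipschitz model.
\end{thm}

Roughly, the hypothesis says that an average point of $W_{n}$ visits $A$ at least a constant times $n$ times during $Q_{n}$. At each visit we can read from $z$ a new random symbol, in an alphabet as large as we please. A Lipschitz model has only $C^{n}$ distinguishable orbit pieces, with $C$ fixed, and cannot record all these symbols.

Theorem \ref{thm:criterion} is proved in Section \ref{sec:lip}. In Section \ref{sub:line} we apply it to translations of the line and obtain Theorem \ref{thm:main}, for every $k\geq2$, by an action whose cyclic subgroups all have differentiable models. That completes the self-contained proof. Section \ref{sub:brown} is a supplement, which shows that one can also make every $T^{u}$, $u\neq0$, conservative and ergodic.

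Several ingredients come from earlier work. Lemma \ref{lem:cover} is the standard estimate behind \cite{Ku,KT,Ho}. The ideas of coloring the visits to a set of finite measure at random, and of separating the colors by compact sets, are taken from \cite{Ho}. The use of Jensen's inequality in Claim \ref{cla:fiber} is the usual way of bounding an expected maximum by exponential moments. The simplification comes from two changes. First, with arbitrarily many colors a linear number of visits is enough, so the base action need not be specially constructed. Second, we count visits only on average, which removes the need for a ratio ergodic theorem. We neither use nor reprove the results of \cite{Ho} on slow entropy.

\section{Lipschitz actions}\label{sec:lip}

\subsection{Covering numbers}

A compact metric space $M$ has finite box dimension if there is a $D>0$ such that, for all small $r>0$, it can be covered by at most $r^{-D}$ sets of diameter at most $r$.

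\begin{lem}\label{lem:cover}
Let $f=(f^{u})_{u\in\mathbb{Z}^{k}}$ be an action by Lipschitz maps on such a space. There is a $C>1$ such that, for all large $n$, $M$ has a cover $\mathcal{E}_{n}$ by at most $C^{n}$ sets with $\diam f^{u}E\leq2^{-n}$ for all $E\in\mathcal{E}_{n}$ and $u\in Q_{n}$.
\end{lem}

\begin{proof}
Let $L\geq1$ be a common Lipschitz constant for the $k$ standard generators. Then $f^{u}$ is $L^{kn}$-Lipschitz for $u\in Q_{n}$. Take $r=(2L^{k})^{-n}$ above, and $C=(2L^{k})^{D}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Suppose that $T$ has a Lipschitz model $f$ on $M$, with invariant measure $m$. Since the group is countable, we may take the isomorphism to be an equivariant, measure-preserving Borel bijection $\phi$ from an invariant conull Borel set $\Omega_{0}\subseteq\Omega$ onto a conull Borel subset of $M$. Let $C$ be as in Lemma \ref{lem:cover}, and choose $b$ with $\nu(W_{n})\leq bn^{k-1}$ for all $n$.

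Now fix an integer $q\geq2$. The colors $\xi_{u}(z)=\lfloor qz_{u}\rfloor$, $u\in\mathbb{Z}^{k}$, are independent and uniformly distributed in $\{0,\ldots,q-1\}$. The sets
\[
P_{i}=\{(y,z)\in\Omega_{0}\,:\,y\in A,\ \xi_{0}(z)=i\},\qquad0\leq i<q,
\]
are disjoint and have measure $\nu(A)/q$. The restriction of $m$ to $\phi(P_{i})$ is a finite Borel measure, hence inner regular. So there are compact sets $K_{i}\subseteq\phi(P_{i})$ whose union $K$ satisfies $m(K)\geq\nu(A)/2$.

Fix $n$ so large that Lemma \ref{lem:cover} applies and any two of the $K_{i}$ are more than $2^{-n}$ apart. For $E\in\mathcal{E}_{n}$ and $u\in Q_{n}$, the set $f^{u}E$ meets at most one $K_{i}$. Let $w_{E}(u)$ be the index of that set, or $0$ if there is none. For $(y,z)\in\Omega_{0}$ put
\[
N(y,z)=|\{u\in Q_{n}\,:\,f^{u}\phi(y,z)\in K\}|,\qquad R(y)=\{u\in Q_{n}\,:\,S^{u}y\in A\}.
\]

\begin{claim}\label{cla:fiber}
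For almost every $y$,
\[
\log q\int N(y,z)\,d\lambda(z)\leq n\log C+|R(y)|\log2.
\]
\end{claim}

\begin{proof}
Fix $y$ such that $(y,z)\in\Omega_{0}$ for almost every $z$. For $E\in\mathcal{E}_{n}$ let
\[
N_{E}(z)=|\{u\in R(y)\,:\,\xi_{u}(z)=w_{E}(u)\}|.
\]
Suppose that $\phi(y,z)\in E$, and that $f^{u}\phi(y,z)\in K_{i}$ for some $u\in Q_{n}$. Then $i=w_{E}(u)$. Also $T^{u}(y,z)\in P_{i}$, which means that $u\in R(y)$ and $\xi_{u}(z)=i$. Thus $N(y,z)\leq N_{E}(z)$ whenever $\phi(y,z)\in E$.

Each $N_{E}$ counts the successes in $|R(y)|$ independent trials of success probability $1/q$. Since $\mathcal{E}_{n}$ covers $M$,
\[
\int q^{N(y,z)}\,d\lambda(z)\leq\sum_{E\in\mathcal{E}_{n}}\int q^{N_{E}}\,d\lambda=|\mathcal{E}_{n}|\Bigl(\frac{1}{q}\cdot q+1-\frac{1}{q}\Bigr)^{|R(y)|}\leq C^{n}2^{|R(y)|}.
\]
Take logarithms and apply Jensen's inequality.
\end{proof}

By invariance of the measures, $\int N\,d\mu=n^{k}m(K)$ and $\int|R|\,d\nu=n^{k}\nu(A)$. Moreover $N(y,z)=0$ for $y\notin W_{n}$. Integrating the claim over $y\in W_{n}$ therefore gives
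\[
n^{k}m(K)\log q\leq bn^{k-1}\cdot n\log C+n^{k}\nu(A)\log2,
\]
and so
\[
\tfrac{1}{2}\nu(A)\log q\leq b\log C+\nu(A)\log2.
\]
The right hand side does not depend on $q$, and $q$ was arbitrary. This contradiction proves Theorem \ref{thm:criterion}.\qed

\section{Examples}

Let $k\geq2$, and fix $\theta\in\mathbb{R}^{k}$ with positive, rationally independent coordinates; for $k=2$ one can take $\theta=(1,\sqrt{2})$. The group $\{\theta\cdot u:u\in\mathbb{Z}^{k}\}$ is dense in $\mathbb{R}$. With $c=\theta_{1}+\cdots+\theta_{k}$, we have $0\leq\theta\cdot u\leq cn$ for $u\in Q_{n}$.

\subsection{Translations of the line}\label{sub:line}

Let $\nu$ be Lebesgue measure on $Y=\mathbb{R}$, and let $S^{u}y=y+\theta\cdot u$. Then \eqref{eq:product} is the free i.m.p.\ action
\[
T^{u}(y,z)=(y+\theta\cdot u,\ \sigma^{u}z).
\]
For $A=[0,1]$ we have $W_{n}\subseteq[-cn,1]$, so $\nu(W_{n})=O(n)$. By Theorem \ref{thm:criterion}, $T$ has no Lipschitz model.

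\begin{claim}
$T$ is ergodic.
\end{claim}

\begin{proof}
Let $g\in L^{\infty}(\mu)$ be invariant. For $h\in L^{1}(\mathbb{R})$ set $g_{h}(z)=\int h(y)g(y,z)\,dy$. A change of variables and the invariance of $g$ give $g_{h}(\sigma^{u}z)=\int h(y+\theta\cdot u)g(y,z)\,dy$.

Choose distinct $u_{j}\in\mathbb{Z}^{k}$ with $\theta\cdot u_{j}\to0$. Translation is continuous in $L^{1}(\mathbb{R})$, so $g_{h}\circ\sigma^{u_{j}}\to g_{h}$ in $L^{\infty}(\lambda)$. Since $\sigma$ is mixing, the same sequence converges weakly to $\int g_{h}\,d\lambda$. Hence $g_{h}$ is a.e.\ constant.

Letting $h$ run through a countable dense subset of $L^{1}(\mathbb{R})$, we find that $g$ agrees a.e.\ with a function of $y$ alone. That function is invariant under a dense group of translations, so it is a.e.\ constant.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

In this example the obstruction is not visible in any cyclic subgroup. For $u\neq0$ and $t=|\theta\cdot u|$, the set $[0,t)\times Z$ is non-atomic, has measure $t$, and meets every $T^{u}$-orbit exactly once. So $T^{u}$ is isomorphic to the map $x\mapsto x+t$ of $\mathbb{R}$ with Lebesgue measure, which extends to a M\"obius transformation of the circle $\mathbb{R}\cup\{\infty\}$.

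\subsection{An action all of whose elements are ergodic}\label{sub:brown}

Replacing the translation flow by Brownian motion gives a stronger example. It is not needed for Theorem \ref{thm:main}.

\begin{thm}\label{thm:total}
For every $k\geq2$ there is a free i.m.p.\ $\mathbb{Z}^{k}$-action with no Lipschitz model in which every $T^{u}$, $u\neq0$, is conservative and ergodic.
\end{thm}

We use two classical facts to check ergodicity.
\begin{enumerate}
\item[(a)] Suppose that a Markov chain has a $\sigma$-finite stationary measure, and that from every initial state it almost surely visits each set of positive measure infinitely often. Then the shift on its two-sided path space is conservative and ergodic (Harris and Robbins \cite{HR}).
\item[(b)] The product of a conservative ergodic i.m.p.\ transformation with a mixing probability-preserving transformation is conservative and ergodic (Furstenberg and Weiss \cite{FW}).
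\end{enumerate}

\begin{proof}
Let $Y$ be the space of continuous paths $y:\mathbb{R}\to\mathbb{R}$. Let $\nu$ be the measure under which $y(0)$ is distributed according to Lebesgue measure and $y-y(0)$ is an independent two-sided Brownian motion. It is infinite, $\sigma$-finite and invariant under time shifts. Put $(S^{u}y)(s)=y(s+\theta\cdot u)$, and define $T$ by \eqref{eq:product}.

Let $A=\{y:|y(s)|\leq1\text{ for }0\leq s\leq1\}$, so that $0<\nu(A)\leq2$. If $y\in W_{n}$, then $|y(j)|\leq1$ for some integer $0\leq j\leq cn+1$. Hence $\nu(W_{n})\leq2(cn+2)$, and by Theorem \ref{thm:criterion} there is no Lipschitz model.

Let $u\neq0$. Replacing $u$ by $-u$ if necessary, assume that $t=\theta\cdot u>0$. A path is determined by the Gaussian random walk $(y(jt))_{j\in\mathbb{Z}}$ together with its deviations from linear interpolation on the intervals $[jt,(j+1)t]$. These deviations are i.i.d.\ Brownian bridges, independent of the walk. Thus $T^{u}$ is isomorphic to $G\times(\beta\times\sigma^{u})$, where $G$ is the shift of the walk and $\beta$ is the Bernoulli shift of the bridges.

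The walk is recurrent, so from any starting point it visits $[-1,1]$ infinitely often. From there it steps into any given set of positive Lebesgue measure with probability bounded away from $0$. So $G$ is conservative and ergodic by (a). Since $\beta\times\sigma^{u}$ is mixing, the same holds for $T^{u}$ by (b).
\end{proof}

\begin{thebibliography}{9}

\bibitem{FW} H. Furstenberg and B. Weiss, \emph{The finite multipliers of infinite ergodic transformations}, in: The structure of attractors in dynamical systems, Lecture Notes in Math. 668, Springer, 1978, 127--132.

\bibitem{HR} T. E. Harris and H. Robbins, \emph{Ergodic theory of Markov chains admitting an infinite invariant measure}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 860--864.

\bibitem{Ho} M. Hochman, \emph{Slow entropy and differentiable models for infinite-measure preserving $\mathbb{Z}^{k}$ actions}, Ergodic Theory Dynam. Systems 32 (2012), 653--674; arXiv:1105.4677.

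\bibitem{KKW} A. Kanigowski, A. Katok and D. Wei, \emph{Survey on entropy-type invariants of sub-exponential growth in dynamical systems}, arXiv:2004.04655.

\bibitem{KT} A. Katok and J.-P. Thouvenot, \emph{Slow entropy type invariants and smooth realization of commuting measure-preserving transformations}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 323--338.

\bibitem{Kr} U. Krengel, \emph{Transformations without finite invariant measure have finite strong generators}, in: Contributions to ergodic theory and probability, Lecture Notes in Math. 160, Springer, 1970, 133--157.

\bibitem{Ku} A. G. Kushnirenko, \emph{An upper bound for the entropy of a classical dynamical system}, Dokl. Akad. Nauk SSSR 161 (1965), 37--38.

\bibitem{Pe} K. Petersen, \emph{Measuring complexity in Cantor dynamics}, arXiv:1607.02425.

\end{thebibliography}

\end{document}
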